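# Pivotal inference for linear predictions of all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dette and Kühnert constructed self-normalized confidence intervals for the final prediction error of a linear forecast of fixed order $p$ in a linear process. We remove the restriction on the order. For a modified sequential estimator we prove a functional limit theorem that holds jointly for all $p\in\{0,1,\dots,\infty\}$. It covers nonlinear processes with four moments, a positive spectral density and dependence coefficients satisfying $\sum_j j^{1/4}\delta_j<\infty$. These conditions are sharp: if positivity is dropped or the exponent $1/4$ is lowered, no estimator is $\sqrt N$-consistent for $p=\infty$. We obtain pivotal inference for the coefficient of determination at every order, also after order selection, and for partial autocorrelations at lags proportional to the sample size $N$. We also show that the original statistic retains its pivotal limit if and only if $p=o(\sqrt N)$.

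## 1 Introduction

A linear forecast of a centered stationary process $(X_k)_{k\in\mathbb Z}$ is judged by its mean squared error. If the last $p$ observations are used, the smallest attainable error is the population *final prediction error*
$$
M_p:=\min_{\xi_1,\dots,\xi_p}\mathbb E\Big(X_0-\sum_{i=1}^p\xi_iX_{-i}\Big)^2,\qquad M_0:=\mathbb EX_0^2
$$
(Akaike, 1969). Its scale-free version is $S_p=M_p/M_0=1-R_p^2$, where $R_p^2$ is the coefficient of determination. As $p$ grows, $M_p$ decreases to the innovation variance $M_\infty$. Thus $R_\infty^2$ measures how much of the process can be predicted linearly at all.

Dette and Kühnert (2025) consider linear processes whose coefficients satisfy $\sum_j j|\theta_j|<\infty$. Their main theorem is a functional limit theorem for sequential plug-in estimators of $M_0,\dots,M_p$, with $p$ fixed. Combined with self-normalization (Lobato, 2001; Shao, 2010), it gives confidence intervals that need no variance estimate. It does not apply to long autoregressions or to $M_\infty$. In particular, their procedure for finding the smallest $p$ with $R_p^2\ge\nu$ has to assume that $\nu<R_\infty^2$.

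Growing orders have been studied for other purposes. Berk (1974) treats autoregressive spectral estimates with $p^3/N\to0$, and Jirak (2012) gives simultaneous bands for Yule–Walker coefficients. Shibata (1980) analyzes order selection among $o(\sqrt N)$ candidates. Jirak and Köstenberger (2024) extend his theory to nonlinear processes with more than eight moments. The single quantity $M_\infty$ can be estimated from the log-periodogram in Gaussian or linear models (Davis and Jones, 1968; Hannan and Nicholls, 1977). We know of no limit theory for the prediction error that covers the whole range of orders.

In this paper we ask whether the theorem of Dette and Kühnert can hold for all $0\le p\le\infty$ simultaneously. The answer has three parts.

* With a modified estimator it does, if the spectral density is positive. Their summability exponent can then be lowered from $1$ to $1/4$, and the process need not be linear (Theorem 2.1).
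* Under their assumptions alone it fails for every estimator. It also fails for every estimator if the exponent is below $1/4$ (Theorem 5.1).
* For a positive spectral density, their own statistic has the pivotal limit exactly when $p=o(\sqrt N)$ (Theorem 5.2).

The construction combines known ideas. Thresholded autocovariances were studied by Xiao and Wu (2012), and uniform rates for sample autocovariances go back to An, Chen and Hannan (1982). Estimating a residual or explained variance from a sparse preliminary fit is familiar in high-dimensional regression (Sun and Zhang, 2012; Cai and Guo, 2020). Our normalizer uses one full-sample fit, as in Kiefer, Vogelsang and Bunzel (2000). The exponent $1/4$ parallels the threshold of Bickel and Ritov (1988) for quadratic functionals. The main probabilistic step is a maximal inequality over all lags that needs only four moments and summable dependence (Lemma A.1).

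Section 2 contains the model and the main theorem. Sections 3 and 4 treat $S_p$ and the partial autocorrelations, and Section 5 gives the sharpness results. The proofs are in the appendix.

## 2 Sequential estimation of the final prediction error at all orders

Let $X_k=g(\varepsilon_k,\varepsilon_{k-1},\dots)$ with i.i.d. $\varepsilon_k$. Write $X_k^{[m]}$ for $X_k$ with $\varepsilon_m$ replaced by an independent copy $\varepsilon_m'$. Following Wu (2005), put $\delta_j:=\|X_j-X_j^{[0]}\|_4$. Let $\gamma_h:=\mathbb EX_0X_h$. We use the following conditions.

* **(A1)** $\mathbb EX_0=0$, $0<\mathbb EX_0^4<\infty$ and $\Theta:=\sum_{j\ge0}\delta_j<\infty$.
* **(A2)** The spectral density $f(\omega):=\sum_h\gamma_he^{ih\omega}$ is positive everywhere.
* **(A3)** $\sum_{h\ge1}|\gamma_h|\log h<\infty$.
* **(T)** $\sum_{h>n}\gamma_h^2=o(n^{-1/2})$ as $n\to\infty$.

Under (A1) we have $\|X_0\|_4\le\Theta$ and $|\gamma_h|\le\sum_j\delta_j\delta_{j+|h|}$. Hence $f$ is continuous, and **both (A3) and (T) follow from $\sum_jj^{1/4}\delta_j<\infty$**. By the *linear model* we mean
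$$
X_k=\sum_{j\ge0}\theta_j\varepsilon_{k-j},\qquad \mathbb E\varepsilon_0=0,\quad\mathbb E\varepsilon_0^2=1,\quad\mathbb E\varepsilon_0^4<\infty .
$$
In this model $\delta_j$ is a constant multiple of $|\theta_j|$.

Put $\overline{\mathbb N}:=\{0,1,\dots,\infty\}$ and $G_p:=(\gamma_{i-j})_{i,j=0}^p$. The *prediction error filter* $a_p=(1,a_{p,1},\dots,a_{p,p})^\top$ minimizes $a^\top G_pa$ among vectors with leading entry $1$, and the minimum is $M_p$. Extended by zeros, $a_p$ converges in $\ell^1$ to a filter $a_\infty$ under (A1) and (A2); see Lemma A.2.

The plug-in estimator minimizes a sample version of this quadratic form and therefore overfits. We instead estimate the filter from thresholded autocovariances and evaluate it on the unthresholded ones. Fix $\varrho\in(0,1)$, and put $K:=\lfloor\varrho N\rfloor$ and $t_N:=N^{-1/2}\log N$. For $|h|\le K$ and $\lambda\in[0,1]$ let
$$
\bar\gamma_h(\lambda):=\frac1{N-|h|}\sum_{i=1}^{\lfloor\lambda(N-|h|)\rfloor}X_iX_{i+|h|},\qquad
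\tilde\gamma_h:=\bar\gamma_h(1)\,\mathbf 1\{|\bar\gamma_h(1)|>t_N\bar\gamma_0(1)\}.
$$
Let $\bar G_p(\lambda)$ and $\tilde G_p$ be the corresponding Toeplitz matrices. Let $\tilde a_p$ be the filter computed from $\tilde G_p$ if this matrix is positive definite, and $(1,0,\dots,0)^\top$ otherwise. Our sequential estimator is
$$
\tilde M_p(\lambda):=\tilde a_p^\top\bar G_p(\lambda)\,\tilde a_p\quad(p\le K),\qquad \tilde M_p(\lambda):=\tilde M_K(\lambda)\quad(K<p\le\infty),
$$
and we write $\tilde M_p:=\tilde M_p(1)$.

To describe the limit, let $(\mathbb B_h)_{h\in\mathbb Z}$ be centered, jointly Gaussian Brownian motions with
$$
\operatorname{Cov}(\mathbb B_h(\lambda),\mathbb B_k(\mu))=(\lambda\wedge\mu)\sum_{t\in\mathbb Z}\operatorname{Cov}(X_0X_h,X_tX_{t+k}).
$$
Define
$$
w_{p,h}:=\sum_{i\ge0}a_{p,i}a_{p,i+|h|},\qquad \mathcal I(p,\lambda):=\sum_{h\in\mathbb Z}w_{p,h}\mathbb B_h(\lambda),\qquad\tau_p^2:=\operatorname{Var}\mathcal I(p,1).
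$$

**Theorem 2.1.** *(a) Under (A1)–(A3),*
$$
\big\{\sqrt N\big(\tilde M_p(\lambda)-\lambda M_{p\wedge K}\big)\big\}_{p,\lambda}\rightsquigarrow\mathcal I\qquad\text{in }\ell^\infty(\overline{\mathbb N}\times[0,1]).\tag{2.1}
$$
*(b) Under (A1)–(A3), the centering $M_{p\wedge K}$ in (2.1) can be replaced by $M_p$ if and only if (T) holds.*

*(c) If $p$ is restricted to a fixed finite set of integers, (2.1) holds under (A1) alone.*

The weights $w_{p,h}$ are the derivatives of $M_p$ with respect to the autocovariances. So for fixed orders the limit is the one in Theorem 2.1 of Dette and Kühnert, and the modification does not increase the asymptotic variance.

For a standard Brownian motion $\mathbb B$, define
$$
W:=\frac{\mathbb B(1)}{\int_0^1|\mathbb B(\lambda)-\lambda\mathbb B(1)|\,d\lambda},\qquad
\tilde V_{M_p}:=\int_0^1|\tilde M_p(\lambda)-\lambda\tilde M_p|\,d\lambda .
$$
The law of $W$ is continuous and symmetric, and we denote its quantiles by $q_\alpha$. Let $\mathcal P_N:=\overline{\mathbb N}$ if (T) holds, and $\mathcal P_N:=\{0,\dots,K\}$ otherwise. Convergence to $W$ *uniformly in $p$* means that the Kolmogorov distance to the law of $W$ tends to zero uniformly in $p$.

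**Corollary 2.1.** *Assume (A1)–(A3).*

*(a) Let $p_N\in\mathcal P_N$ be orders, possibly chosen from the data. Suppose that $M_{p_N}\to M_{p_\circ}$ in probability for a non-random $p_\circ\in\overline{\mathbb N}$ with $\tau_{p_\circ}>0$. Then*
$$
\frac{\tilde M_{p_N}-M_{p_N}}{\tilde V_{M_{p_N}}}\xrightarrow{d}W .
$$
*(b) If $\tau_p>0$ for all $p\in\overline{\mathbb N}$, then $(\tilde M_p-M_p)/\tilde V_{M_p}$ converges to $W$ uniformly in $p\in\mathcal P_N$. In the linear model this condition holds whenever $\mathbb E\varepsilon_0^4>1$.*

With $p_\circ=\infty$, part (a) covers every selection rule that does not underfit asymptotically.

**Remark 2.1.** (a) Any positive multiple of $t_N$ gives the same results. We do not study the finite-sample choice of this constant.

(b) Our statements are uniform in the order, for a fixed process. We do not claim uniformity over processes.

(c) We do not know whether the logarithm in (A3) can be removed by using another estimator.

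## 3 Relative prediction error and coefficient of determination

Define
$$
\tilde S_p:=\frac{\tilde M_p}{\tilde M_0},\qquad \tilde V_{S_p}:=\frac1{\tilde M_0}\int_0^1|\tilde M_p(\lambda)-\tilde S_p\tilde M_0(\lambda)|\,d\lambda,
$$
and let $\sigma_p^2:=\operatorname{Var}\big(\mathcal I(p,1)-S_p\mathcal I(0,1)\big)$.

**Theorem 3.1.** *Assume (A1)–(A3).*

*(a) If $p_N$ is as in Corollary 2.1(a), with the condition $\sigma_{p_\circ}>0$ in place of $\tau_{p_\circ}>0$, then $(\tilde S_{p_N}-S_{p_N})/\tilde V_{S_{p_N}}\xrightarrow{d}W$.*

*(b) In the linear model, $(\tilde S_p-S_p)/\tilde V_{S_p}$ converges to $W$ uniformly over the $p\in\mathcal P_N$ with $R_p^2>0$.*

*(c) With probability tending to one, $\tilde S_p=1$ and $\tilde V_{S_p}=0$ for all $p$ with $R_p^2=0$.*

For the rest of this section, consider the linear model with (A2) and $\sum_jj^{1/4}|\theta_j|<\infty$, and let $\alpha\in(0,1/2)$.

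### 3.1 Confidence intervals and relevant hypotheses

Parts (b) and (c) give, without any non-degeneracy assumption,
$$
\liminf_{N\to\infty}\ \inf_{0\le p\le\infty}\mathbb P\big(|\tilde S_p-S_p|\le q_{1-\alpha/2}\tilde V_{S_p}\big)\ge1-\alpha .
$$
For $\Delta\in(0,1)$, reject $H_0:S_p\ge\Delta$ when $\tilde S_p\le\Delta+q_\alpha\tilde V_{S_p}$. This test is consistent and has asymptotic level $\alpha$ uniformly in $p$. With $p=\infty$ it tests whether any linear predictor has a coefficient of determination above $1-\Delta$.

### 3.2 Estimating the required order

For $\nu\in(0,1)$, and with $\min\emptyset:=\infty$, put
$$
p^*:=\min\{p\in\mathbb N:R_p^2\ge\nu\},\qquad\tilde p:=\min\{p\in\mathbb N:\tilde S_p\le1-\nu-q_\alpha\tilde V_{S_p}\}.
$$

**Corollary 3.1.** *We have $\limsup_N\sup_{\nu}\mathbb P(\tilde p>p^*)\le\alpha$, and $\mathbb P(\tilde p<p^*)\to0$ for each $\nu\ne R_\infty^2$.*

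In particular, if $\nu>R_\infty^2$, the procedure reports with probability tending to one that the target cannot be reached.

## 4 Partial autocorrelations at long lags

Let $\kappa_p$ be the partial autocorrelation at lag $p$. It satisfies $\kappa_pM_{p-1}=\sum_{i,j}a_{p-1,i}a_{p-1,j}\gamma_{p-i-j}$. For $1\le p\le K$ we therefore define
$$
\tilde C_p(\lambda):=\sum_{i,j=0}^{p-1}\tilde a_{p-1,i}\tilde a_{p-1,j}\bar\gamma_{p-i-j}(\lambda),\qquad\tilde\kappa_p:=\frac{\tilde C_p(1)}{\tilde M_{p-1}},
$$
$$
\tilde V_{\kappa_p}:=\frac1{\tilde M_{p-1}}\int_0^1|\tilde C_p(\lambda)-\tilde\kappa_p\tilde M_{p-1}(\lambda)|\,d\lambda .
$$

**Theorem 4.1.** *Assume (A1)–(A3), and let $p=p_N\le K$ be non-random with $p_N\to\infty$. Then*
$$
\sqrt{N-p}\,(\tilde\kappa_p-\kappa_p)\xrightarrow{d}\mathcal N(0,1),\qquad\frac{\tilde\kappa_p-\kappa_p}{\tilde V_{\kappa_p}}\xrightarrow{d}W .
$$
*In the linear model, the convergence to $W$ is uniform in $1\le p\le K$.*

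For sample autocovariances, a related central limit theorem at growing lags is due to Wu (2009).

## 5 Sharpness

### 5.1 The conditions on the process

**Theorem 5.1.** *Let $T_N=T_N(X_1,\dots,X_N)$ be arbitrary estimators, let $r_N>0$, and consider the property*
$$
\limsup_{N\to\infty}\mathbb P(|T_N-M_\infty|>\ell\,r_N)\ge\tfrac12\qquad\text{for every }\ell>0.\tag{5.1}
$$
*(a) Let $0\le s<1/4$ and $r_N=o(N^{-2s})$, for example $r_N=N^{-1/2}$. Then (5.1) holds for some Gaussian linear process with $f>0$ and $\sum_jj^s|\theta_j|<\infty$. The same assertion is true with $M_N$ in place of $M_\infty$.*

*(b) Let $r_N\to0$ arbitrarily slowly. Then (5.1) holds for some Gaussian linear process with $\sum_jj|\theta_j|<\infty$ whose spectral density vanishes only at $\omega=0$.*

In neither class is there a confidence interval for $M_\infty$ with asymptotic level above $1/2$ and length $O_{\mathbb P}(N^{-1/2})$. Thus, among processes with $f>0$ and $\sum_jj^s\delta_j<\infty$, inference for all orders at the rate $N^{-1/2}$ is possible **if and only if $s\ge1/4$**. Part (a) also shows that no estimator can satisfy Theorem 2.1(a) with $K=N$. Part (b) shows that (A2) cannot be dropped.

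### 5.2 The range of the plug-in estimator

Dette and Kühnert use $\hat\gamma_h(\lambda):=N^{-1}\sum_{i\le\lfloor\lambda(N-|h|)\rfloor}X_iX_{i+|h|}$, with Toeplitz matrices $\hat G_p(\lambda)$. They set $\hat M_p(\lambda):=\det\hat G_p(\lambda)/\det\hat G_{p-1}(\lambda)$ if $\hat G_p(\lambda)$ is positive definite, and $\hat M_p(\lambda):=0$ otherwise. Their statistic is built from $\hat M_p:=\hat M_p(1)$ and $\hat V_{M_p}:=\int_0^1|\hat M_p(\lambda)-\lambda\hat M_p|\,d\lambda$.

**Theorem 5.2.** *Consider the linear model with $\sum_jj|\theta_j|<\infty$, (A2) and $\mathbb E\varepsilon_0^4>1$. Let $1\le p_N<N$ be non-random. Then*
$$
\frac{\hat M_{p_N}-M_{p_N}}{\hat V_{M_{p_N}}}\xrightarrow{d}W\qquad\text{if and only if}\qquad p_N=o(\sqrt N).
$$
*If $p_N/\sqrt N\to\infty$, then $\mathbb P(\hat M_{p_N}<M_{p_N})\to1$.*

This is the boundary suggested by Akaike's bias approximation $-pM_p/N$.

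## A Appendix

Constants $C$ may depend on the process and on $\varrho$, but not on $N$, $p$, $h$ or $\lambda$. We write $|\cdot|_r$ for the $\ell^r$ norm and for the matrix norm it induces. Sequences are identified with their Fourier series. An integral without limits means $(2\pi)^{-1}\int_{-\pi}^\pi\cdot\,d\omega$. We begin with two lemmas.

**Lemma A.1.** *Assume (A1) and put $D_{h,n}:=\sum_{i=1}^n(X_iX_{i+h}-\gamma_h)$.*

*(a) For all $h\ge0$, $\ \|\max_{n\le N}|D_{h,n}|\|_2\le4\Theta^2\sqrt N$. More generally, let $Y$ be a second centered process of the same form, driven by the same innovations. Then the centered sums of $X_iY_{i+h}$ obey the bound $4\Theta_X\Theta_Y\sqrt N$.*

*(b) For $N\ge2$, $\ \mathbb E\max_{0\le h\le N}\max_{n\le N}|D_{h,n}|\le C\sqrt{N\log N}$.*

*Proof.* Let $\mathcal F_m:=\sigma(\varepsilon_k:k\le m)$ and $\mathcal G_m:=\sigma(\varepsilon_k,\varepsilon_k':k\le m)$. For $j\ge0$ and $u,d\in\mathbb Z$ define
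$$
H_u^{j,d}:=\tfrac12\mathbb E\big[(X_u-X_u^{[u-j]})(X_{u+d}+X_{u+d}^{[u-j]})\,\big|\,\mathcal G_{u-j}\big].
$$
Exchanging $\varepsilon_{u-j}$ and $\varepsilon'_{u-j}$ changes the sign of $H_u^{j,d}$. Hence $(H_u^{j,d})_u$ are conditionally symmetric martingale differences for the filtration $(\mathcal G_{u-j})_u$. They satisfy $\|H_u^{j,d}\|_2\le\delta_j\Theta$.

We have the $L^2$ expansion
$$
X_iX_{i+h}-\gamma_h=\sum_{m\le i+h}\mathbb E\big[X_iX_{i+h}-X_i^{[m]}X_{i+h}^{[m]}\,\big|\,\mathcal F_m\big].
$$
The identity $xy-x'y'=\frac12(x-x')(y+y')+\frac12(y-y')(x+x')$ turns this into
$$
D_{h,n}=\sum_{j\ge0}\mathbb E\Big[\sum_{u=1}^nH_u^{j,h}+\sum_{u=h+1}^{h+n}H_u^{j,-h}\,\Big|\,\mathcal F_\infty\Big].\tag{A.1}
$$
Doob's inequality gives (a). The same argument applies with $Y$ as the second factor.

For (b), fix $j$ and put $H^*:=\max_{|d|\le N}\max_{n\le2N}|\sum_{u=1}^nH_u^{j,d}|$. By (A.1) it suffices to show that $\mathbb EH^*\le C\delta_j\sqrt{N\log N}$.

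We first bound the quadratic variations simultaneously for all $d$. Let
$$
X_t^*:=|X_t|+\sum_{m\le t}|X_t-X_t^{[m]}|,\qquad V_t:=\sup_m\mathbb E[(X_t^*)^2|\mathcal G_m],\qquad U_u:=\mathbb E[(X_u-X_u^{[u-j]})^2|\mathcal G_{u-j}].
$$
Then $\|X_t^*\|_4\le2\Theta$, so $\mathbb EV_t^2\le C$ by Doob's inequality. Also $\mathbb EU_u^2\le\delta_j^4$. Since $\frac12|X_t+X_t^{[m]}|\le X_t^*$ for every $m$, the conditional Cauchy–Schwarz inequality gives $(H_u^{j,d})^2\le U_uV_{u+d}$. Therefore
$$
\max_{|d|\le N}\sum_{u=1}^{2N}(H_u^{j,d})^2\le Q:=\Big(\sum_{u=1}^{2N}U_u^2\Big)^{1/2}\Big(\sum_{t=1-N}^{3N}V_t^2\Big)^{1/2},\qquad\mathbb EQ\le CN\delta_j^2 .
$$

Now let $x>0$. By conditional symmetry and $\cosh y\le e^{y^2/2}$, the $4N+2$ processes
$$
\exp\Big(\pm x\sum_{u=1}^nH_u^{j,d}-\frac{x^2}2\sum_{u=1}^n(H_u^{j,d})^2\Big),\qquad|d|\le N,
$$
are nonnegative supermartingales starting at $1$, as in de la Peña (1999). Each of them ever exceeds $e^y$ with probability at most $e^{-y}$. So the logarithm of their overall maximum has expectation at most $1+\log(4N+2)$. It follows that
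$$
x\,\mathbb EH^*\le1+\log(4N+2)+\tfrac12x^2\,\mathbb EQ .
$$
Optimizing over $x$ completes the proof. ∎

Put $Z_h(\lambda):=\bar\gamma_h(\lambda)-\lambda\gamma_h$ and $Z_h^*:=\sup_\lambda|Z_h(\lambda)|$. Since $N-|h|\ge(1-\varrho)N$ for $|h|\le K$, Lemma A.1 gives
$$
\max_{|h|\le K}\|Z_h^*\|_2\le CN^{-1/2},\qquad\max_{|h|\le K}Z_h^*=O_{\mathbb P}\big(\sqrt{\log N/N}\big).\tag{A.2}
$$

**Lemma A.2.** *Suppose that $\sum_h|\gamma_h|<\infty$ and $f>0$.*

*(a) We have $\sum_p|a_p-a_{p-1}|_1<\infty$. The sequence $\bar w_h:=\sup_p|w_{p,h}|$ is summable, and $\sup_p|G_p^{-1}|_1<\infty$.*

*(b) For $0<s<1$, we have $M_n-M_\infty=o(n^{-2s})$ if and only if $\sum_{h>n}\gamma_h^2=o(n^{-2s})$.*

*Proof.* (a) Baxter's theorem (Simon, 2005, Theorem 5.2.1) states that under these hypotheses $\sum_p|\kappa_p|<\infty$. By the Durbin–Levinson recursion, $|a_p-a_{p-1}|_1=|\kappa_p||a_{p-1}|_1$. Hence $|a_p|_1\le\prod_k(1+|\kappa_k|)\le C$, and the first claim follows. The second follows from $\sum_h|w_{p,h}-w_{p-1,h}|\le C|a_p-a_{p-1}|_1$.

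For the third we use the Gohberg–Semencul formula $G_p^{-1}=M_p^{-1}(AA^\top-BB^\top)$. Here $A$ and $B$ are lower triangular Toeplitz matrices with first columns $a_p$ and $(0,a_{p,p},\dots,a_{p,1})^\top$. As $M_p\ge\min f$, we get $|G_p^{-1}|_1\le2|a_p|_1^2/\min f$.

(b) For $p\le\infty$ and every filter $b$ of order $p$ with $b_0=1$, orthogonality gives
$$
\textstyle\int|b|^2f=M_p+\int|b-a_p|^2f.\tag{A.3}
$$
Taking $p=\infty$ and minimizing over filters of order $n$ shows that $M_n-M_\infty\asymp\sum_{j>n}a_{\infty,j}^2$.

Let $\Lambda$ be the class of $u\in L^2$ whose Fourier coefficients satisfy $\sum_{|h|>n}|u_h|^2=o(n^{-2s})$. We must show that $f\in\Lambda$ if and only if $a_\infty\in\Lambda$. Membership in $\Lambda$ is equivalent to
$$
\textstyle\int|u(\cdot+t)-u|^2=4\sum_h|u_h|^2\sin^2(ht/2)=o(t^{2s}),\qquad t\downarrow0 .
$$
For one direction split the sum at $|h|=1/t$ and sum by parts. For the other, average over $t\in[0,2/n]$. Hence $\Lambda$ is stable under composition with maps that are Lipschitz on the range of $u$.

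The Fourier coefficients $c_k$ of $\log f$ are summable by the Wiener–Lévy theorem. The Szegő–Kolmogorov formulas read
$$
\textstyle M_\infty=\exp\int\log f,\qquad a_\infty=\exp\big(-\sum_{k\ge1}c_ke^{ik\omega}\big),\qquad f=M_\infty/|a_\infty|^2 .
$$
If $f\in\Lambda$, then $\log f$, the bounded function $\sum_{k\ge1}c_ke^{ik\omega}$ and $a_\infty$ belong to $\Lambda$ in turn. The converse follows from the last formula. ∎

### A.1 Proof of Theorem 2.1

**Step 1.** By (A.2), the event $\Omega_N:=\{\max_{|h|\le K}Z_h^*\le t_N\gamma_0/4\}$ has probability tending to one. On this event $\frac34\gamma_0\le\bar\gamma_0(1)\le\frac54\gamma_0$.

Put $d_h:=\tilde\gamma_h-\gamma_h$ for $|h|\le K$. If lag $h$ is retained, then $|\gamma_h|\ge t_N\gamma_0/2$ and $|d_h|\le t_N\gamma_0/4$. Otherwise $|d_h|=|\gamma_h|\le\frac32t_N\gamma_0$. Thus on $\Omega_N$,
$$
|d_h|\le\min(|\gamma_h|,2t_N\gamma_0).\tag{A.4}
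$$
Let $\eta_N:=\sum_h\min(|\gamma_h|,2t_N\gamma_0)$. Splitting the sum at $|h|=N^{1/4}$ and using (A3) shows that $\eta_N=o(1/\log N)$. Therefore
$$
|d|_1\le\eta_N,\qquad|d|_2^2\le Ct_N\eta_N,\qquad t_N\eta_N=o(N^{-1/2}).
$$

**Step 2.** We have $|\tilde G_p-G_p|_1\le\eta_N\to0$. By Lemma A.2(a) and a Neumann series, on $\Omega_N$ and for large $N$ all $\tilde G_p$ with $p\le K$ are positive definite, and $|\tilde G_p^{-1}|_2\le|\tilde G_p^{-1}|_1\le C$.

Let $\Pi$ delete the leading coordinate of a vector. The normal equations $\Pi\tilde G_p\tilde a_p=0=\Pi G_pa_p$ give
$$
\tilde G_{p-1}\Pi(\tilde a_p-a_p)=-\Pi(\tilde G_p-G_p)a_p .
$$
By Young's inequality for convolutions, $|\tilde a_p-a_p|_r\le C|d|_r$ for $r=1,2$. Hence
$$
\max_{p\le K}|\tilde a_p-a_p|_1\le C\eta_N,\qquad\max_{p\le K}|\tilde a_p-a_p|_2^2\le Ct_N\eta_N.\tag{A.5}
$$

**Step 3.** For $p\le K$, equation (A.3) yields the exact identity
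$$
\tilde M_p(\lambda)-\lambda M_p=\sum_{i,j}\tilde a_{p,i}\tilde a_{p,j}Z_{i-j}(\lambda)+\lambda\int|\tilde a_p-a_p|^2f .
$$
By (A.5), the last term is at most $Ct_N\eta_N$. Replacing $\tilde a_p$ by $a_p$ in the sum costs at most $C\eta_N\max_hZ_h^*\le Ct_N\eta_N$. Define
$$
L_N(p,\lambda):=\sqrt N\sum_{|h|\le K}w_{p\wedge K,h}Z_h(\lambda).
$$
We have shown that
$$
\sup_{p\in\overline{\mathbb N}}\sup_{\lambda}\big|\sqrt N(\tilde M_p(\lambda)-\lambda M_{p\wedge K})-L_N(p,\lambda)\big|=o_{\mathbb P}(1).\tag{A.6}
$$

**Step 4.** For each fixed $h$, the $L^2$ dependence coefficients of $(X_tX_{t+h})_t$ are summable. The partial sums of such a sequence differ, uniformly, by $o_{\mathbb P}(\sqrt N)$ from those of a stationary ergodic martingale difference sequence (Hannan, 1979; Wu, 2005). The martingale invariance principle therefore gives $\sqrt N(Z_h)_{|h|\le H}\rightsquigarrow(\mathbb B_h)_{|h|\le H}$ for every fixed $H$.

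Since $\sup_p|w_{p\wedge K,h}-w_{p,h}|\to0$, the part of $L_N$ with $|h|\le H$ converges weakly to the corresponding part of $\mathcal I$. For the remaining part, (A.2) gives
$$
\mathbb E\sup_{p,\lambda}\Big|\sqrt N\sum_{H<|h|\le K}w_{p\wedge K,h}Z_h(\lambda)\Big|\le C\sum_{|h|>H}\bar w_h.\tag{A.7}
$$
The same bound holds for the tail of $\mathcal I$. By Lemma A.2(a) it tends to zero as $H\to\infty$. Thus $L_N\rightsquigarrow\mathcal I$, and (A.6) proves (a).

**Step 5.** After multiplication by $\sqrt N$, the two centerings in (b) differ by at most $\sqrt N(M_K-M_\infty)$, with equality at $p=\infty$ and $\lambda=1$. So both give the limit $\mathcal I$ if and only if this quantity tends to zero. By Lemma A.2(b) with $s=1/4$, that is equivalent to (T).

For (c), each $G_p$ is positive definite because $\gamma_0>0$ and $\gamma_h\to0$ (Brockwell and Davis, 1991, Proposition 5.1.1). Only finitely many lags are involved, so Steps 1–4 apply with $\eta_N=O(t_N)$. ∎

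### A.2 Proof of Corollary 2.1

By (A.3), $|a_{p_N\wedge K}-a_{p_\circ}|_2^2\le C|M_{p_N\wedge K}-M_{p_\circ}|\to0$ in probability. Hence $w_{p_N\wedge K,h}\to w_{p_\circ,h}$ in probability for each $h$. Together with (A.7), this gives
$$
\sup_\lambda|L_N(p_N,\lambda)-L_N(p_\circ,\lambda)|=o_{\mathbb P}(1).
$$
It follows that $\sqrt N(\tilde M_{p_N}(\lambda)-\lambda M_{p_N})\rightsquigarrow\tau_{p_\circ}\mathbb B(\lambda)$. The continuous mapping theorem proves (a).

Every non-random sequence of orders has a subsequence converging in $\overline{\mathbb N}$. So the uniformity in (b) follows from (a) and the continuity of the law of $W$.

In the linear model, the covariance formula of Brockwell and Davis (1991, Proposition 7.3.1) gives, for every real even $c\in\ell^1(\mathbb Z)$,
$$
\textstyle\operatorname{Var}\sum_hc_h\mathbb B_h(1)=(\mathbb E\varepsilon_0^4-3)\big(\int cf\big)^2+2\int c^2f^2.\tag{A.8}
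$$
Taking $c=|a_p|^2$ and applying Jensen's inequality gives $\tau_p^2\ge(\mathbb E\varepsilon_0^4-1)M_p^2$. ∎

### A.3 Proofs of Theorem 3.1 and Corollary 3.1

Write $p=p_N$ and $J_N(\lambda):=\sqrt N(\tilde M_p(\lambda)-S_p\tilde M_0(\lambda))$. As in Section A.2, $J_N\rightsquigarrow\sigma_{p_\circ}\mathbb B$. Moreover,
$$
\frac{\tilde S_p-S_p}{\tilde V_{S_p}}=\frac{J_N(1)}{\int_0^1|J_N(\lambda)-J_N(1)\tilde M_0(\lambda)/\tilde M_0|\,d\lambda},\tag{A.9}
$$
and $\tilde M_0(\lambda)/\tilde M_0\to\lambda$ uniformly in probability. This proves (a).

For (b), apply (A.8) to $c=|a_p|^2-S_p$. Then $\int cf=0$ and $\int c\ge1-S_p=R_p^2$, so $\sigma_p^2\ge2(\min f)^2R_p^4$. The set $\{p\in\overline{\mathbb N}:R_p^2>0\}$ is compact, and the subsequence argument of Section A.2 applies.

If $R_p^2=0$, then $\gamma_h=0$ for $1\le h\le p$. By (A.4), the corresponding $\tilde\gamma_h$ vanish on $\Omega_N$. Hence $\tilde M_p(\cdot)=\tilde M_0(\cdot)$, which proves (c).

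We turn to Corollary 3.1. The event $\{\tilde p>p^*\}$ is empty if $p^*=\infty$. Otherwise it implies $\tilde S_{p^*}-S_{p^*}>-q_\alpha\tilde V_{S_{p^*}}$, whose probability tends to $\alpha$ uniformly in $\nu$ by (b). If $\nu\ne R_\infty^2$, then $\inf_{p<p^*}S_p>1-\nu$. Theorem 2.1 gives $\sup_p(|\tilde S_p-S_p|+\tilde V_{S_p})=O_{\mathbb P}(N^{-1/2})$, and the second claim follows. ∎

### A.4 Proof of Theorem 4.1

**Step 1.** Regard $a=a_{p-1}$ and $\tilde a=\tilde a_{p-1}$ as vectors in $\mathbb R^{p+1}$, and let $J$ reverse the coordinates. The vector $\tilde a-a$ is supported on $\{1,\dots,p-1\}$, where both $G_pa$ and $G_pJa$ vanish. Hence
$$
\tilde a^\top G_pJ\tilde a=\kappa_pM_{p-1}+(\tilde a-a)^\top G_pJ(\tilde a-a).
$$
Let $u_p:=a_{p-1}*a_{p-1}$ denote the convolution. As in the proof of (A.6), uniformly in $p\le K$ and $\lambda$,
$$
\tilde C_p(\lambda)-\lambda\kappa_pM_{p-1}=\sum_mu_{p,m}Z_{p-m}(\lambda)+o_{\mathbb P}(N^{-1/2}).\tag{A.10}
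$$

**Step 2.** Let $p\to\infty$ and $n:=N-p$. We claim that $\sqrt n\sum_mu_{p,m}Z_{p-m}\rightsquigarrow M_\infty\mathbb B$.

We have $u_p\to u:=a_\infty*a_\infty$ in $\ell^1$. Let $u^{(r)}$ be $u$ truncated to $m\le r$, and let $X_t^{(r)}:=\mathbb E[X_t|\varepsilon_t,\dots,\varepsilon_{t-r}]$. Then
$$
\Theta_{X-X^{(r)}}\le2\sum_j\min\big(\delta_j,\|X_0-X_0^{(r)}\|_4\big)\longrightarrow0\qquad(r\to\infty).
$$
By Lemma A.1(a), replacing $u_p$ by $u^{(r)}$ and $X$ by $X^{(r)}$ causes an error whose supremum over $\lambda$ tends to zero in $L^2$ as first $N\to\infty$ and then $r\to\infty$.

Fix $r$. Up to boundedly many edge terms, each uniformly $o_{\mathbb P}(1)$, the modified process is
$$
n^{-1/2}\sum_{t\le\lambda n}Y_tX^{(r)}_{t+p},\qquad Y_t:=\sum_{m\le r}u_mX^{(r)}_{t+m}.
$$
For $p>4r$ the two factors in each summand are independent. So the summands are centered and have bounded fourth moments. Their covariance at lag $k$ is $\operatorname{Cov}(Y_0,Y_k)\operatorname{Cov}(X_0^{(r)},X_k^{(r)})$, and their dependency graph has degree bounded in terms of $r$.

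The central limit theorem for dependency graphs of bounded degree with bounded third moments (Chen and Shao, 2004) gives convergence of the finite-dimensional distributions. A sum of $k$ summands has fourth moment $O(k^2)$, which gives tightness. The limit is a Brownian motion with variance $\int|u^{(r)}|^2(f^{(r)})^2$, where $f^{(r)}$ is the spectral density of $X^{(r)}$. As $r\to\infty$ this tends to $\int|a_\infty|^4f^2=M_\infty^2$, proving the claim.

**Step 3.** Since $\kappa_p\to0$, Theorem 2.1 and (A.10) give
$$
\sqrt n\big(\tilde C_p(\lambda)-\kappa_p\tilde M_{p-1}(\lambda)\big)\rightsquigarrow M_\infty\mathbb B(\lambda).
$$
Also $\tilde M_{p-1}(\lambda)\to\lambda M_\infty$ uniformly in probability. Both limits now follow as in (A.9).

For fixed $p$, the same process converges to $\sum_hc_h\mathbb B_h$, where
$$
c=\operatorname{Re}(e^{-ip\omega}a_{p-1}^2)-\kappa_p|a_{p-1}|^2 .
$$
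Here $\int cf=0$, and the coefficient of $\cos p\omega$ in $c$ equals $1$. So in the linear model the variance (A.8) is positive. Uniformity follows by passing to subsequences. ∎

### A.5 Proof of Theorem 5.1

**Step 1.** In each case we use a Baire space $\mathcal B$ of parameters $\vartheta$. The law $\mathbb P_\vartheta^N$ of the Gaussian sample will be continuous in $\vartheta$ for the total variation distance. The target $\mu_N(\vartheta)$, which is $M_\infty$ or $M_N$, will also be continuous. For $\ell\in\mathbb N$ the sets
$$
F_\ell:=\Big\{\vartheta:\ \mathbb P_\vartheta\big(|T_N-\mu_N(\vartheta)|>\ell r_N\big)\le\tfrac12-\tfrac1\ell\ \text{ for all }N\ge\ell\Big\}
$$
are then closed. If (5.1) fails for every $\vartheta$, they cover $\mathcal B$. By Baire's theorem, some $F_\ell$ contains a ball with center $\vartheta$ and radius $2\epsilon$.

Let $\vartheta'$ lie in this ball and let $N\ge\ell$. If $\mathbb P^N_\vartheta$ and $\mathbb P^N_{\vartheta'}$ are at total variation distance less than $2/\ell$, then the events $\{|T_N-\mu_N(\vartheta)|\le\ell r_N\}$ and $\{|T_N-\mu_N(\vartheta')|\le\ell r_N\}$ intersect. Consequently
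$$
|\mu_N(\vartheta)-\mu_N(\vartheta')|\le2\ell r_N.\tag{A.11}
$$
We derive a contradiction in both cases.

**Step 2.** For (a), take the Banach space of sequences $(\gamma_h)_{h\ge0}$ with norm $\sum_h(1+h)^s|\gamma_h|$. Let $\mathcal B$ be the open subset on which $f>0$. By the Wiener–Lévy theorem in this weighted algebra, each $\gamma\in\mathcal B$ belongs to a Gaussian linear process with transfer function $\sqrt{M_\infty}/a_\infty$ and $\sum_jj^s|\theta_j|<\infty$.

Starting from the center of the ball, change $\gamma_N$ by $\pm u$, where $u:=\epsilon(1+N)^{-s}$. This leaves the law of $X_1,\dots,X_N$ unchanged. On the other hand,
$$
\log\frac{M_\infty^+M_\infty^-}{M_\infty^2}=\int\log\Big(1-\frac{4u^2\cos^2N\omega}{f^2}\Big)\le-\frac{2u^2}{(\max f)^2}.
$$
Similarly, $M_N=M_{N-1}(1-\kappa_N^2)$ and $\kappa_N^\pm=\kappa_N\pm u/M_{N-1}$ give
$$
M_N^++M_N^--2M_N=-2u^2/M_{N-1}\le-2u^2/\gamma_0 .
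$$
So for either target, one of the two perturbations moves it by at least a constant multiple of $N^{-2s}$. This contradicts (A.11) for large $N$.

**Step 3.** For (b), let $\mathcal B$ be the closed cone of nonnegative sequences in $\ell^1$. Put $b_k:=1-1/k$, and for $|z|<1$ define
$$
F(z):=\sum_{k\ge1}\vartheta_k\frac{1+b_kz}{1-b_kz},\qquad\theta(z)=\sum_j\theta_jz^j:=(1-z)^4e^{-F(z)}.
$$
We have $\operatorname{Re}F\ge0$ and $|1-z|\le2|1-b_kz|$. Hence $|F'|\le C|1-z|^{-2}$ and $|F''|\le C|1-z|^{-3}$, so $\theta''$ is bounded in the disc. This gives $\sum_jj^4\theta_j^2<\infty$, and therefore $\sum_jj|\theta_j|<\infty$.

Let $P_b$ be the Poisson kernel, normalized by $\int P_b=1$. Then
$$
f_\vartheta=|1-e^{i\omega}|^8\exp\Big(-2\sum_k\vartheta_kP_{b_k}\Big),\qquad M_\infty(\vartheta)=\exp\Big(-2\sum_k\vartheta_k\Big).
$$
The density $f_\vartheta$ vanishes only at $0$. The bound $\int|f_\vartheta-f_{\vartheta'}|\le2^9|\vartheta-\vartheta'|_1$ gives the continuity required in Step 1.

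Fix $N\ge\ell$ with $2\ell r_N<(1-e^{-2\epsilon})M_\infty(\vartheta)$. Obtain $\vartheta'$ by adding $\epsilon$ to $\vartheta_k$. Then $M_\infty(\vartheta')=e^{-2\epsilon}M_\infty(\vartheta)$ for every $k$. As $k\to\infty$, however, $P_{b_k}(\omega)\to0$ for $\omega\ne0$. By dominated convergence $f_{\vartheta'}\to f_\vartheta$ in $L^1$, so $\mathbb P^N_{\vartheta'}\to\mathbb P^N_\vartheta$ in total variation. This contradicts (A.11). ∎

### A.6 Proof of Theorem 5.2

Put $\hat Z_h(\lambda):=\hat\gamma_h(\lambda)-\lambda\gamma_h$. Since $\sum_h|h\gamma_h|<\infty$, we have $\sum_{|h|<N}\sup_\lambda|\mathbb E\hat Z_h(\lambda)|\le C/N$.

**Step 1.** We show that for $1\le p<N$ and $1/N\le x\le1$,
$$
\mathbb E\sup_{\lambda\le x}|\hat G_p(\lambda)-\lambda G_p|_2\le Cp^{3/4}\sqrt{x/N}.\tag{A.12}
$$
The norm is at most $3\sup_\omega|\sum_{h=0}^p\hat Z_h(\lambda)e^{ih\omega}|$. Insert the linear representation and use $\sum_j|\theta_j|<\infty$. It then suffices to bound, uniformly in $k$ and $l$, the sums
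$$
\sum_{h=0}^p\ \sum_{i\le\lambda(N-h)}e^{ih\omega}\big(\varepsilon_{i-k}\varepsilon_{i+h-l}-\mathbb E\varepsilon_{i-k}\varepsilon_{i+h-l}\big).
$$
The terms with $h=l-k$ contribute $O(\sqrt{xN})$ by Doob's inequality. Call the sum of the other terms $T(\lambda,\omega)$.

Any $m$ of these terms form an off-diagonal quadratic form in the innovations. Two applications of Burkholder's inequality bound its fourth moment by $Cm^2$. Order the terms by $i/(N-h)$. By Móricz (1976), if every block of $m$ consecutive terms has fourth moment at most $Cm^2$, then the maximum of the first $n$ partial sums has fourth moment $O(n^2)$. Hence
$$
\mathbb E\sup_{\lambda\le x}|T(\lambda,\omega)|^4\le C(pxN)^2\qquad\text{for each }\omega .
$$
As $T^2$ is a polynomial of degree $2p$ in $e^{i\omega}$, we have $\sup_\omega|T|^4\le(2p+1)\int|T|^4$. This proves (A.12).

**Step 2.** Put $v(\lambda):=\Pi(\hat G_p(\lambda)-\lambda G_p)a_p$. If $\hat G_p(\lambda)$ is positive definite, completing the square gives
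$$
\hat M_p(\lambda)=a_p^\top\hat G_p(\lambda)a_p-v(\lambda)^\top\hat G_{p-1}(\lambda)^{-1}v(\lambda).\tag{A.13}
$$
We have $\hat Z_h(\lambda)=(1-|h|/N)Z_h(\lambda)-\lambda|h|\gamma_h/N$. So for $p=O(\sqrt N)$, the first term in (A.13) equals
$$
\lambda M_p+N^{-1/2}L_N(p,\lambda)+O_{\mathbb P}(1/N),
$$
uniformly in $\lambda$. By Young's inequality and Lemma A.1(a), $\mathbb E|v(\lambda)|_2^2\le Cp\lambda/N$ for $\lambda\ge1/N$.

**Step 3.** Let $p=p_N=o(\sqrt N)$. Choose $\lambda_N=o(N^{-1/4})$ with $p^{3/2}=o(N\lambda_N)$. Summing (A.12) over dyadic values of $x$ gives
$$
\sup_{\lambda\ge\lambda_N}\lambda^{-1}|\hat G_p(\lambda)-\lambda G_p|_2=o_{\mathbb P}(1).
$$
So with probability tending to one, the smallest eigenvalue of $\hat G_p(\lambda)$ is at least $\frac12\lambda\min f$ throughout $[\lambda_N,1]$. The last term in (A.13) is therefore $O_{\mathbb P}(p/N)=o_{\mathbb P}(N^{-1/2})$, both at $\lambda=1$ and after integration over $[\lambda_N,1]$.

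On $[0,\lambda_N]$ we use $0\le\hat M_p(\lambda)\le\hat\gamma_0(\lambda)\le\lambda\gamma_0+O_{\mathbb P}(N^{-1/2})$. This interval contributes $O_{\mathbb P}(\lambda_N^2+\lambda_NN^{-1/2})=o_{\mathbb P}(N^{-1/2})$.

Thus $\sqrt N(\hat M_p(\lambda)-\lambda M_p)-L_N(p,\lambda)$ tends to zero in probability at $\lambda=1$ and in $L^1[0,1]$. Convergence to $W$ follows as in Section A.2.

**Step 4.** Now let $p=\lfloor c\sqrt N\rfloor$ with $c>0$, and write $v:=v(1)$. We claim that
$$
(N/p)\,|v|_2^2\longrightarrow M_\infty\gamma_0\quad\text{in probability}.\tag{A.14}
$$
The coordinates of $v$ are $v_j=\sum_ia_{p,i}\hat Z_{j-i}(1)$ for $1\le j\le p$. Insert the linear representation, replace $a_p$ by $a_\infty$, and truncate $a_\infty$ and $\theta$ at index $r$. This changes each $\sqrt Nv_j$ by an amount that tends to zero in $L^2$, uniformly in $j$, as first $N\to\infty$ and then $r\to\infty$.

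For fixed $r$ and $2r<j\le p$, the truncated variable equals, up to a uniform $o(1)$ in $L^2$,
$$
Y_j:=\sum_m\beta_m\xi_{j+m},\qquad\xi_d:=N^{-1/2}\sum_{t=1}^N\varepsilon_t\varepsilon_{t+d}.
$$
Here $\beta$ is the finitely supported coefficient sequence of $\overline{a_\infty^{(r)}}\,|\theta^{(r)}|^2$, where the superscript denotes truncation. Only indices $d\ge1$ occur.

The variables $\xi_d$ are centered and orthonormal. Their joint fourth cumulants are uniformly $O(1/N)$, because only $O(N)$ quadruples of index pairs $\{t,t+d\}$ form a connected graph. Hence $\operatorname{Var}(p^{-1}\sum_jY_j^2)=O(1/p+1/N)$, and $p^{-1}\sum_jY_j^2\to|\beta|_2^2$ in probability. Finally, $|\beta|_2^2\to\int|a_\infty|^2f^2=M_\infty\gamma_0$ as $r\to\infty$. This proves (A.14).

**Step 5.** If $p_N$ is not $o(\sqrt N)$, then $p_N\ge p=\lfloor c\sqrt N\rfloor$ along a subsequence, for some $c>0$. The estimator $\hat M_p$ is non-increasing in the order. By Lemma A.2(b) with $s=1/2$, we also have $0\le M_p-M_{p_N}=o(N^{-1/2})$. By (A.12), $|\hat G_p(1)|_2\le\max f+o_{\mathbb P}(1)$. Combining these facts with (A.13) and (A.14) gives
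$$
\sqrt N(\hat M_{p_N}-M_{p_N})\le L_N(p,1)-\frac{cM_\infty\gamma_0}{\max f}+o_{\mathbb P}(1).
$$
Since $L_N(p,1)\xrightarrow{d}\mathcal N(0,\tau_\infty^2)$, along the subsequence
$$
\liminf\mathbb P(\hat M_{p_N}<M_{p_N})\ge\Phi\Big(\frac{cM_\infty\gamma_0}{\tau_\infty\max f}\Big)>\frac12,
$$
where $\Phi$ is the standard normal distribution function. As $W$ is symmetric and continuous, convergence to $W$ is impossible. If $p_N/\sqrt N\to\infty$, then $c$ may be taken arbitrarily large, which proves the last assertion. ∎
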